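# Beyond the Bayesian Prophet: An Approximation Scheme for the Regret of Online Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Online Allocation with i.i.d. arrivals from an arbitrary distribution. Let $\bar R$ be the regret of the optimal online policy, in the worst case over budgets and over horizons up to $T$. We show that bid prices revised $\varepsilon^{-1}\mathrm{polylog}$ times come within $\varepsilon\bar R$ of the optimal online policy, up to an additive term that is polylogarithmic per resource. The same guarantee can be attained from a simulator in quasi-polynomial time, with no exponential dependence on the number of resources. The optimal regret is thus approximated within a factor $1+\varepsilon$ whenever it dominates the additive term. We also give a polynomial-time approximation scheme at the $\sqrt T$ scale. No assumption is made on the number of types, their probabilities or densities, or degeneracy. Separately, we show that the Bayes Selector of Vera and Banerjee is $e/(e+1)$-competitive for online stochastic matching, which answers a question of theirs.

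> *"Plans are worthless, but planning is everything."* — Dwight D. Eisenhower

## 1 Introduction

An airline selling seats, or a retailer choosing warehouses, must commit resources before the rest of the demand is known. Such firms can usually simulate demand. They cannot solve the resulting dynamic program, whose state space is exponential in the number of resources.

Vera and Banerjee [1] showed that the dynamic program can sometimes be avoided at almost no cost. With finitely many request types, their Bayes Selector has constant regret against a prophet. The constant grows as types become rare, and they asked what can be guaranteed when types are numerous or continuous.

It is now known that no single rate answers this question. The optimal regret can be constant, logarithmic or polynomial in the horizon, and each case has required its own assumptions. The natural target for a general method is therefore the optimal online policy itself: *can one method nearly attain the smallest possible regret on every distribution, without the curse of dimensionality?*

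### 1.1 Our Contributions

1. *Technical:* We show that committing to one decision rule for an inverse-polylogarithmic fraction of the horizon costs little more than the optimal regret (Proposition 1).
2. *Methodological:* We introduce a Bayes Selector that predicts its own future prices instead of the prophet's decisions. These prices also certify how close it is to the optimal online policy.
3. *Algorithmic:* We show how to match any policy that adapts only a few times, using a simulator and linear programming.

**Theorem (Informal).** *For every i.i.d. Online Allocation problem with $d$ resources and bounded bundles, a quasi-polynomial-time policy has regret at most*
$$\text{(optimal regret on the instance)}+\varepsilon\bar R+\tilde O(d/\sqrt\varepsilon).$$

To our knowledge, this is the first approximation scheme for general Online Allocation whose error is measured against the optimal regret.

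**Organization of the paper:** Section 2 gives the model and formal statements. Section 3 constructs the policy, Section 4 bounds its regret, and Section 5 gives the algorithm. Section 6 treats matching with unit budgets, where the additive term makes our main bound uninformative.

### 1.2 Related Work

**Regret bounds:** Constant regret for few types is due to [1, 2, 3]. Continuous models admit $\Theta(\log T)$ regret under regularity conditions [4], and $O(\log^2T)$ regret under weaker ones [5], which is tight [6]. Besbes, Kanoria and Kumar [7] exhibit every polynomial exponent below $1/2$ and ask for one algorithm suited to all distributions. Their simulation-based policy inherits the guarantees of reference policies that satisfy certain conditions. We compare directly with the optimal policy, whose regret need not be known.

**Bid prices and re-solving:** Static bid prices are asymptotically optimal but not optimal [8]. For a fixed finite distribution, a few re-solves suffice [3, 9]. The martingale property of optimal prices is due to Akan and Ata [10, 11], whose work is closest to Section 3. In [11], the loss from lagged prices is bounded through the quadratic variation of demand. We bound it by a fraction of the optimal regret.

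**Approximate Dynamic Programming:** Sampled scenario trees cost exponentially in the number of stages [12]. Cetin, Chen and Goldberg [13] come within $\varepsilon T$ of the optimal online policy under general correlations. With i.i.d. arrivals, static policies already lose only $O(\sqrt T)$, and our concern is the finer scale.

**Online stochastic matching:** Dütting, Feldman and Molina [14] determined the optimal competitive ratio $1-e^{1-e}$. Section 6 does not improve on it. It analyzes the particular policy that [1] asked about.

## 2 Problem Setting and Overview of Results

### 2.1 The Online Allocation Problem

There are $d$ resources with budgets $B\in\mathbb N^d$. Types $\theta_1,\dots,\theta_T$ arrive in this order, i.i.d. from a distribution $P$. Each type has a menu of at most $\Delta$ actions. Action $a$ earns $r(\theta,a)\in[0,1]$ and consumes a bundle $c(\theta,a)\in\mathbb N^d$ with $\|c(\theta,a)\|_1\le L$. Every menu includes rejection, which earns and consumes nothing.

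A *rule* $y$ assigns to each type a distribution on its menu. It is *greedy* for a price vector $\lambda$ if it uses only maximizers of $r-\lambda\cdot c$. A *bid-price policy* follows a greedy rule, and revises the price and the rule at fixed times.

Throughout, $T,\Delta\ge2$, $L$ is a positive integer, $O(\cdot)$ hides absolute constants, and
$$\beta:=\ln(\Delta T)>1,\qquad \Lambda:=[0,1]^d.$$

We make three reductions.

- Regret is at most $T$ and our error terms are at least $Ld$, so we assume $Ld\le T$.
- We round rewards down to multiples of $1/T$, which changes any total reward by at most one. Only finitely many menus remain, so we assume $P$ has finite support. No bound will depend on its size.
- We allow overspending at a penalty of one per unit.

The *payoff* from a budget $s\in\mathbb Z^d$ is thus
$$\sum_u r_u-\Big\|\Big(s-\sum_u c_u\Big)^-\Big\|_1=\sum_u r_u+\min_{\lambda\in\Lambda}\lambda\cdot\Big(s-\sum_u c_u\Big).\tag{1}$$
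To obtain a feasible policy, simulate the unconstrained one and reject whenever its action does not fit. Each rejection loses at most one, and the corresponding simulated action raises the penalty by at least one. So the feasible policy earns at least (1). We write $V(\pi)$ for the expected payoff of a policy $\pi$.

### 2.2 The Offline Benchmark

Let $g(\theta,\lambda):=\max_a\{r(\theta,a)-\lambda\cdot c(\theta,a)\}\in[0,1]$ and $g(\lambda):=\mathbb E\,g(\theta,\lambda)$. As in [1], Offline sees all arrivals and solves the LP relaxation. The penalty is exact for this LP, so by duality its expected value with $t$ periods to go is
$$V^{\rm off}_t(s)=\mathbb E\min_{\lambda\in\Lambda}\Big\{\lambda\cdot s+\sum_{u\le t}g(\theta_u,\lambda)\Big\}.$$

Let $V_t^\star(s)$ be the optimal online value, and define
$$\mathrm{Reg}(\pi):=V_T^{\rm off}(B)-V(\pi),\qquad \mathrm{Reg}^\star(t,s):=V^{\rm off}_t(s)-V^\star_t(s),$$
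$$\bar R:=\max_{t\le T}\ \sup_{s\in\mathbb N^d}\mathrm{Reg}^\star(t,s).$$
Thus $\bar R$ is the best guarantee for $P$ that is uniform in the budgets, which is the kind of guarantee proved in [1, 2]. Replacing $s$ by $s^+$ shifts all payoffs by a constant, so $\mathrm{Reg}^\star(t,s)\le\bar R$ for all $s\in\mathbb Z^d$.

**Lemma 1 (Fluid Rule).** *For all $t\ge0$ and $s\in\mathbb Z^d$, there are $\lambda\in\Lambda$ and a rule greedy for $\lambda$ whose expected payoff over $t$ periods is at least*
$$\lambda\cdot s+tg(\lambda)-L\sqrt{dt}\ \ge\ V^{\rm off}_t(s)-L\sqrt{dt}.$$

*Proof.* Take a saddle point $(\lambda,y)$ of $\lambda\cdot s+t\,\mathbb E_y[r-\lambda\cdot c]$. If the total consumption $C$ equalled its mean, the expected payoff would be $\lambda\cdot s+tg(\lambda)$. By Cauchy–Schwarz, $\mathbb E\|C-\mathbb EC\|_1\le\sqrt{dt\,\mathbb E\|c\|_2^2}\le L\sqrt{dt}$. ∎

In particular, $\bar R\le L\sqrt{dT}$.

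### 2.3 Overview of our Approach and Results

Theorems 1–3 hold for every $P$, $T$, $B$ and $\varepsilon\in(0,1]$.

**Theorem 1.** *There is a bid-price policy $\pi$ with $K=O(\beta^6/\varepsilon)$ revisions such that*
$$\mathrm{Reg}(\pi)\le \mathrm{Reg}^\star(T,B)+\varepsilon\bar R+O\big(Ld\,\beta^3/\sqrt\varepsilon\big).$$

**Theorem 2.** *There is a bid-price policy $\pi$ with $K=O(\varepsilon^{-1}\log(2/\varepsilon))$ revisions such that*
$$\mathrm{Reg}(\pi)\le \mathrm{Reg}^\star(T,B)+\varepsilon L\sqrt{dT}+O\big(Ld\sqrt K\big).$$

**Theorem 3.** *Either guarantee can be attained, with a further loss of $O(Ld\beta^2)$, by a policy that accesses $P$ only through samples and runs in time $(\Delta T)^{O(K)}$.*

For fixed $\varepsilon$, this time is quasi-polynomial for Theorem 1 and polynomial for Theorem 2. We note two consequences.

- **Optimal leading constants.** Fix any distribution with $\bar R\ge\ln^4T$ for large $T$, and take $\varepsilon=1/\ln T$. The regret is then at most $(1+o(1))\bar R$ for all budgets. This covers every polynomial regime of [7].
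- **The cost of bid prices.** Take $\varepsilon=(d/T)^{1/3}$ in Theorem 1. For every distribution, bid prices lose only $O(Ld^{5/6}T^{1/6}\beta^3)$ against the optimal dynamic program.

The proof measures how quickly prices become stale. Our policy loses only through staleness between consecutive revisions. Because prices form a martingale, staleness accumulates additively. If our policy lost much, then any policy that kept one rule for far longer would lose far more. Proposition 1 rules this out.

## 3 Martingale Prices and the Self-Consistent Bayes Selector

### 3.1 Compensations at a Price

The *compensation* of action $a$ at price $\lambda$ is
$$z(\theta,a,\lambda):=g(\theta,\lambda)-r(\theta,a)+\lambda\cdot c(\theta,a)\in[0,2L].$$
For a rule $y$, let $z(y,\lambda)$ be its mean over $\theta\sim P$ and $a\sim y(\theta)$. Note that $z(y,\lambda)-g(\lambda)$ is affine in $\lambda$. The payoff (1) can be written as
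$$\min_{\lambda\in\Lambda}\Big\{\lambda\cdot s+\sum_u g(\theta_u,\lambda)-\sum_u z(\theta_u,a_u,\lambda)\Big\}.\tag{2}$$

### 3.2 The Policy

Fix $\delta\in(0,1)$. Epoch $k$ starts with $t_k$ periods to go and lasts $\ell_k:=\lceil\delta t_k\rceil$ periods, where $t_1=T$. After $K$ epochs, a *tail* of $\tau:=t_{K+1}\ge0$ periods remains.

The policy tracks a perturbed budget
$$X_1=B,\qquad X_{k+1}=X_k-C_k+\xi_k,$$
where $C_k$ is its consumption in epoch $k$. The $\xi_k\in\mathbb Z^d$ are independent, with $\mathbb P[\xi_k=x]\propto e^{-\|x\|_1/(2L)}$. Their coordinates have mean zero and variance at most $8L^2$. This is the Laplace mechanism of differential privacy [15]. It limits the influence of any one arrival on the next price.

We define prices $\lambda_k(x)\in\Lambda$ and rules $y_k(x)$ backwards in $k$. For $k=K+1$, take those given by Lemma 1 for $(\tau,x)$. For $k\le K$ and any rule $y$, let
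$$\bar\lambda(y):=\mathbb E\,\lambda_{k+1}(x-C+\xi_k),$$
where $C$ is the consumption of $y$ over $\ell_k$ periods. This is continuous in $y$. Hence the correspondence sending $y$ to the rules greedy for $\bar\lambda(y)$ has a closed graph and nonempty convex values. Kakutani's theorem gives a fixed point $y_k(x)$, and we set $\lambda_k(x):=\bar\lambda(y_k(x))$.

**Algorithm 1 (Self-Consistent Bayes Selector).** In epoch $k$, follow $y_k(X_k)$. In the tail, follow $y_{K+1}(X_{K+1})$.

Write $\lambda_k:=\lambda_k(X_k)$, and let $\mathcal G_k$ be the history at the start of epoch $k$. By construction, $(\lambda_k)$ is a martingale. So for each fixed type, the policy picks an action that minimizes the expected compensation at its own next price.

### 3.3 The Coupling

Let $\lambda(u):=\lambda_{k+1}$ for a period $u$ in epoch $k$, and $\lambda(u):=\lambda_{K+1}$ in the tail. Let $V^{\rm sc}$ be the value of Algorithm 1, and define
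$$D:=\lambda_1\cdot B+\sum_u\mathbb E\,g(\theta_u,\lambda(u)),\qquad \Gamma:=D-V^{\rm sc}.$$
The *staleness* of epoch $k$ is $\psi_k:=\mathbb E\,g(\lambda_{k+1})-\mathbb E\,g(\lambda_k)$. Since $g$ is convex with values in $[0,1]$, we have $\psi_k\ge0$ and $\sum_k\psi_k\le1$.

We run a competing policy on the same arrivals as Algorithm 1, and include its past coins in $\mathcal G_k$.

**Lemma 2 (Price Coupling).**

*(a) Every online policy $\pi$ satisfies $V(\pi)\le D-\sum_u\mathbb E\,z(\theta_u,a^\pi_u,\lambda(u))$. In particular, $V^\star_T(B)-V^{\rm sc}\le\Gamma$.*

*(b) $\Gamma\le e\sum_k\ell_k\psi_k+N$, where $N:=L\sqrt{d\tau}+3Ld\sqrt K$.*

*(c) Suppose $\pi$ picks a rule at the start of epoch $k$ and follows it, with fresh coins, for $m\le t_k$ periods. Then*
$$\sum_{j\ge k}(m-t_k+t_j)^+\,\psi_j\le e\,\big(D-V(\pi)\big).$$

*Proof.* (a) Bound the minimum in (1) by its value at $\lambda_{K+1}$. An action in epoch $k$ is $\mathcal G_{k+1}$-measurable, so $\mathbb E[\lambda_{K+1}\cdot c_u]=\mathbb E[\lambda(u)\cdot c_u]$. Now substitute $r-\lambda\cdot c=g-z$.

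For the other parts we use the noise. Given $\mathcal G_k$, the pairs $(\theta_u,a_u)$ of Algorithm 1 in epoch $k$ are independent. Changing one pair moves $C_k$ by at most $2L$ in $\ell_1$, and so changes the probability of each value of $X_{k+1}$ by a factor at most $e$. Hence, for $u$ in epoch $k$ and any $f\ge0$,
$$e^{-1}\,\mathbb E[f(\lambda_{k+1})\mid\mathcal G_k]\le\mathbb E[f(\lambda_{k+1})\mid\mathcal G_k,\theta_u,a_u]\le e\,\mathbb E[f(\lambda_{k+1})\mid\mathcal G_k].\tag{3}$$

(b) Let $\Xi=\sum_k\xi_k$, so that $\mathbb E\|\Xi\|_1\le3Ld\sqrt K$. The true budget at the start of the tail is $S=X_{K+1}-\Xi$. By Lemma 1, the tail payoff from budget $X_{K+1}$ has conditional mean at least
$$\lambda_{K+1}\cdot X_{K+1}+\tau g(\lambda_{K+1})-L\sqrt{d\tau}.$$
Starting from $S$ instead lowers it by at most $\|\Xi^+\|_1$. Also, $\lambda_{K+1}\cdot X_{K+1}\ge\lambda_{K+1}\cdot S-\|\Xi^-\|_1$. The calculation in (a) now gives
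$$V^{\rm sc}\ge D-\sum_{u\le T-\tau}\mathbb E\,z(\theta_u,a_u,\lambda(u))-N.$$
For $u$ in epoch $k$, inequality (3) bounds the summand by $e\,\mathbb E\,z(y_k(X_k),\lambda_{k+1})$. This equals $e\psi_k$, because $z(y_k(X_k),\lambda_k)=0$, the function $z(y,\cdot)-g$ is affine, and prices are a martingale.

(c) Let $y$ be the chosen rule, and let $u$ be one of the $m$ periods, lying in epoch $j$. By (3) and the same affine property,
$$e\,\mathbb E\,z(\theta_u,a_u^\pi,\lambda_{j+1})\ge\mathbb E\,z(y,\lambda_{j+1})=\mathbb E\,z(y,\lambda_k)+\sum_{i=k}^{j}\psi_i\ge\sum_{i=k}^{j}\psi_i.$$
For $u$ in the tail this holds with $j=K$, since $\theta_u$ is independent of $\mathcal G_{K+1}$. Exactly $(m-t_k+t_i)^+$ of the $m$ periods lie in epoch $i$ or later. Sum over $u$ and apply (a). ∎

**Corollary 1.** *Suppose $\sum_kt_k\psi_k\le H(\Gamma+Q)$ and $\delta=\varepsilon/(4eH)$. Then*
$$\Gamma\le\tfrac\varepsilon3Q+\tfrac43N+4.$$

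*Proof.* Since $\ell_k\le\delta t_k+1$ and $\sum_k\psi_k\le1$, part (b) gives $\Gamma\le\frac\varepsilon4(\Gamma+Q)+e+N$. Rearrange. ∎

## 4 Regret Guarantees for Online Allocation

It remains to find good competitors that keep one rule for a long time.

### 4.1 Special Case: The Square-Root Scale

*Proof of Theorem 2.* Take $\delta=\varepsilon/(4e^2)$, and start the tail as soon as an epoch ends with at most $\varepsilon^2T/4$ periods left. Then $K\le1+\delta^{-1}\ln(4/\varepsilon^2)$.

Let $\pi$ follow the rule of Lemma 1 throughout, so that $V(\pi)\ge V^{\rm sc}-L\sqrt{dT}$. Lemma 2(c) with $k=1$ and $m=T$ gives
$$\sum_jt_j\psi_j\le e\big(\Gamma+L\sqrt{dT}\big).$$
Corollary 1 with $H=e$ yields $\Gamma\le\varepsilon L\sqrt{dT}+4Ld\sqrt K+4$. ∎

### 4.2 The Cost of Committing to a Rule

To replace $L\sqrt{dT}$ by $\bar R$, we need a competitor whose loss is tied to the optimal regret. Set $\alpha:=1/(500\beta^2)$.

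**Proposition 1.** *For every $1\le t\le T$ and $s\in\mathbb Z^d$, there is a rule $y$ with the following property. Forcing Offline to follow $y$ in the first $m=\lceil\alpha t\rceil$ of the $t$ periods lowers its expected value by at most*
$$\mathrm{Reg}^\star(t,s)+16Ld\beta^2.$$

The reason is that a short prefix of arrivals reveals little about which action is best in hindsight. The next lemma quantifies this. It is a negative-moment bound in the spirit of reverse hypercontractivity [16].

**Lemma 3.** *Let $f>0$ be a symmetric function of $\theta_1,\dots,\theta_t$ with $\max f/\min f\le e^{2\beta}$. Suppose that changing one argument changes $f$ by a factor at most $e^{1/(\beta+1)}$. Let $Y_i:=\mathbb E[f\mid\theta_1,\dots,\theta_i]$. Then*
$$\mathbb E\,Y_i^{-\beta}\le(e/Y_0)^\beta\qquad\text{for all } i\le t/(12\beta^2).$$

*Proof.* Condition on $\theta_1,\dots,\theta_j$, where $j<i$, and put $\rho=Y_{j+1}/Y_j$. Then $\mathbb E\rho=1$ and $\rho\ge e^{-1/(\beta+1)}$.

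Tilt the law of the remaining $t-j$ arrivals by the density $f/Y_j$. The tilted law has relative entropy at most $2\beta$. By symmetry, each of its marginals has relative entropy $\mathbb E[\rho\ln\rho]$. Relative entropy with respect to a product measure is superadditive, so
$$\mathbb E[\rho\ln\rho]\le 2\beta/(t-j).$$

For $x\ge e^{-1/(\beta+1)}$ we have
$$x^{-\beta}-1+\beta(x-1)\le e\beta(\beta+1)\,(x\ln x-x+1).$$
Indeed, both sides vanish to first order at $x=1$, and their second derivatives are ordered on this range. Since $\beta+1\le2\beta$, it follows that $\mathbb E\rho^{-\beta}\le\exp(4e\beta^3/(t-i))$.

Multiplying over $j<i$ gives $\mathbb E\,Y_i^{-\beta}\le Y_0^{-\beta}\exp(4e\beta^3i/(t-i))$. Finally, $i/(t-i)\le1/(11\beta^2)$ and $4e<11$. ∎

*Proof of Proposition 1.* Let $\mathrm{gap}(\lambda)$ be the amount by which $\lambda\cdot s+\sum_{u\le t}g(\theta_u,\lambda)$ exceeds its minimum over $\Lambda$. As in (2), fixing the first $m$ actions costs Offline exactly
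$$\max_{\lambda\in\Lambda}\Big\{\sum_{u\le m}z(\theta_u,a_u,\lambda)-\mathrm{gap}(\lambda)\Big\}.\tag{4}$$

**Step 1: a smooth upper bound.** Let $\Lambda_0=\{0,\frac1{LT},\dots,1\}^d$ and $h=\ln|\Lambda_0|\le2d\beta$. The maximand in (4) is an affine function minus $\sum_{u>m}g(\theta_u,\lambda)$. Unbiased rounding of $\lambda$ to $\Lambda_0$ preserves the mean of the affine part and changes each $g$ by at most $1/T$. So restricting (4) to $\Lambda_0$ changes it by at most one.

Every random variable $U\in[0,1]$ satisfies $\mathbb Ee^U\le e^{2\mathbb EU}$. Applying this to $z/(2L)$ shows that, when the actions follow a rule $y$,
$$\mathbb E\exp\Big(\frac1{2L}\Big[\sum_{u\le m}z(\theta_u,a_u,\lambda)-2m\,z(y,\lambda)\Big]\Big)\le1 .$$
The expected maximum of the bracket over $\Lambda_0$ is therefore at most $2Lh$. Hence the mean of (4) is at most $1+2Lh+\Phi(y)$, where
$$\Phi(y):=\eta\,\mathbb E\ln\sum_{\lambda\in\Lambda_0}\exp\Big(\frac{2m\,z(y,\lambda)-\mathrm{gap}(\lambda)}{\eta}\Big),\qquad\eta:=2(\beta+1).$$

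**Step 2: the rule.** Let $y$ minimize $\Phi$. Given the arrivals, draw $\tilde\lambda\in\Lambda_0$ with probability proportional to its term in the sum above. This is an exponential mechanism [17].

For a fixed type $\vartheta$, the derivative of $\Phi$ in the probability of action $a$ is $2mP(\vartheta)\,\mathbb E\,z(\vartheta,a,\tilde\lambda)$. First-order optimality thus gives
$$\mathbb E\,z(y,\tilde\lambda)=J:=\sum_\vartheta P(\vartheta)\min_a\mathbb E\,z(\vartheta,a,\tilde\lambda).$$
Rejection has compensation at most one, so $J\le1$. A log-partition function equals the mean exponent plus the entropy, and the entropy here is at most $h$. Therefore
$$\Phi(y)\le2mJ-\mathbb E\,\mathrm{gap}(\tilde\lambda)+\eta h.\tag{5}$$

**Step 3: the optimal policy also pays for $J$.** Let $a_u^\star$ be the actions of a deterministic optimal online policy. Evaluating (2) at $\tilde\lambda$ gives
$$\mathrm{Reg}^\star(t,s)\ge\sum_{u\le t}\mathbb E\,z(\theta_u,a_u^\star,\tilde\lambda)-\mathbb E\,\mathrm{gap}(\tilde\lambda).\tag{6}$$

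For each fixed $(\vartheta,a)$, consider the function
$$f^{\vartheta a}:=\tfrac1T+\mathbb E[z(\vartheta,a,\tilde\lambda)\mid\theta_1,\dots,\theta_t].$$
It is symmetric and takes values in $[1/T,3L]$, where $3LT\le e^{2\beta}$. Since $g\in[0,1]$, changing one arrival changes the conditional law of $\tilde\lambda$ by a factor at most $e^{2/\eta}=e^{1/(\beta+1)}$. So Lemma 3 applies to its martingale $Y^{\vartheta a}_i$.

For $i\le t/(12\beta^2)$, Jensen's inequality and $\Delta^{1/\beta}\le e$ give
$$\mathbb E\min_aY_i^{\vartheta a}\ge\Big(\sum_a\mathbb E\,(Y_i^{\vartheta a})^{-\beta}\Big)^{-1/\beta}\ge e^{-2}\min_aY_0^{\vartheta a}.$$
The action $a_u^\star$ is determined by $\theta_1,\dots,\theta_u$, and $Y_u^{\vartheta a}\ge e^{-1}Y_{u-1}^{\vartheta a}$. Hence, whenever $u-1\le t/(12\beta^2)$,
$$\tfrac1T+\mathbb E\,z(\theta_u,a_u^\star,\tilde\lambda)\ge e^{-1}\sum_\vartheta P(\vartheta)\,\mathbb E\min_aY^{\vartheta a}_{u-1}\ge e^{-3}J.$$

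There are at least $t/(12\beta^2)$ such periods, and $12e^3<250$. So the sum in (6) is at least $2\alpha tJ-1\ge2mJ-3$. Combining this with (5), the mean of (4) is at most
$$\mathrm{Reg}^\star(t,s)+4+(2L+\eta)h\le\mathrm{Reg}^\star(t,s)+16Ld\beta^2.\qquad∎$$

### 4.3 General Distributions

*Proof of Theorem 1.* Set
$$H=6e\beta/\alpha^2,\qquad \delta=\varepsilon/(4eH),\qquad Q=2\bar R+16Ld\beta^2.$$
Run epochs to the end of the horizon, so that $\tau=0$ and $K\le1+\delta^{-1}\ln T=O(\beta^6/\varepsilon)$.

Fix an epoch $k$. Let $\pi$ copy Algorithm 1 until that epoch starts. It then follows the rule of Proposition 1, for its true remaining budget, for $\lceil\alpha t_k\rceil$ periods, and acts optimally afterwards.

Compare both policies with letting Offline take over at the start of epoch $k$. Algorithm 1 does no better than this. The policy $\pi$ falls short of it by at most $\bar R+16Ld\beta^2$ from committing, and by at most a further $\bar R$ afterwards. Thus $V(\pi)\ge V^{\rm sc}-Q$.

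For $j\ge k$ with $t_j\ge(1-\alpha/2)t_k$, the weight in Lemma 2(c) is at least $\alpha t_j/2$. Therefore
$$\sum_{j\ge k:\ t_j\ge(1-\alpha/2)t_k}t_j\psi_j\le\frac{2e}\alpha(\Gamma+Q).$$
Choosing such groups greedily covers all epochs with at most $1+(2/\alpha)\ln T\le3\beta/\alpha$ of them. Hence $\sum_jt_j\psi_j\le H(\Gamma+Q)$, and Corollary 1 gives
$$\Gamma\le\tfrac\varepsilon3Q+4Ld\sqrt K+4\le\varepsilon\bar R+O\big(Ld\beta^3/\sqrt\varepsilon\big).$$
Lemma 2(a) completes the proof. ∎

## 5 Regret Guarantees from a Simulator

We do not compute the fixed points of Section 3. Instead we match their value with a different policy. This requires only the epoch schedule, which depends on $T$, $\Delta$ and $\varepsilon$ alone.

Treat a nonempty tail as one more epoch. Call a fractional policy *batched* if its action in period $u$ depends only on $\theta_u$ and on the arrivals of earlier epochs. Averaging Algorithm 1 over its coins and noise gives a batched policy. Since (1) is concave in the actions, this policy has value at least $V^{\rm sc}$. Theorem 3 therefore follows from the next result.

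**Proposition 2.** *There is a policy that uses only samples from $P$, runs in time $(\Delta T)^{O(K)}$, and has value within $O(Ld\beta^2)$ of the best batched fractional policy.*

**The sampled LP.** Let $n$ be a prime and $M$ a power of two, both between $\Delta(2LT)^2$ and twice that number. Draw a table of i.i.d. types $\Theta_{u,i}$, for $u\le T$ and $i\in\mathbb Z_n$.

A *scenario* $\omega$ consists of a pair $(b_k,b_k')\in\mathbb Z_n^2$ for each epoch. In period $u$ of epoch $k$, it selects the type $\Theta_{u,i_u}$, where $i_u=b_k+b'_ku$. The LP has one fractional action $x_{u,\omega_{<k},i}$ for each period, choice of earlier pairs, and index. It maximizes the average payoff (1) over scenarios. Its size is $(\Delta T)^{O(K)}$, and we fix a deterministic solver.

**Rounding.** We use the following theorem of Alweiss, Liu and Sawhney [18, Theorem 1.1]. For any fixed vectors $v_1,\dots,v_T$ in the Euclidean unit ball of $\mathbb R^q$, an efficient randomized online algorithm, the *self-balancing walk*, assigns signs so that, with probability at least $1-\gamma$, all signed partial sums have $\ell_\infty$ norm $O(\log(qT/\gamma))$. We apply it by repeated halving, as in kernel thinning [19].

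**Algorithm 2 (Sampled Selector).** In period $u$ of epoch $k$:

1. Draw a uniform scenario $\omega$. Write $\theta_u$ and the arrivals of earlier epochs into the cells that $\omega$ selects for those periods. Fill all other cells with fresh samples.
2. Solve the LP and draw an action from $x_{u,\omega_{<k},i_u}$.
3. Repeat steps 1–2 independently to obtain a list of $M$ actions.
4. For $j=1,\dots,\log_2M$, split the list into two halves. Give the $j$-th of $\log_2M$ independent self-balancing walks half the difference of their mean $(r,c)$ vectors, divided by $2L$. Keep the half indicated by the sign, or either half if that walk has failed.
5. Play the remaining action.

*Proof of Proposition 2.* Draw the table and an independent uniform scenario, and let $\vec\theta$ be the selected types. These are i.i.d. from $P$ and independent of $\omega$.

Any batched policy gives a feasible LP solution whose expected objective is the value of that policy. So the actions $x_u$ that the LP takes along $\omega$ have expected payoff at least the best batched value. By concavity, the same holds for $\mathbb E[x_u\mid\vec\theta]$.

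Let $\mathcal H_u$ consist of $\theta_u$ and the arrivals of earlier epochs. We claim that
$$\mathbb E\big\|\mathbb E[x_u\mid\vec\theta]-\mathbb E[x_u\mid\mathcal H_u]\big\|_2^2\le1/n.\tag{7}$$
Since $\omega$ is independent of $\vec\theta$, Jensen's inequality bounds the left side by the average over $\omega$ of the same quantity with $\omega$ fixed. Partition the scenarios into orbits of the shifts, indexed by $w\in\mathbb Z_n$,
$$(b_k,b'_k)\mapsto(b_k-wu,\ b'_k+w),\qquad b_j\mapsto b_j+w\quad(j>k).$$

Within an orbit, $x_u$ is the same function of the table, and $\mathcal H_u$ occupies the same cells. In every other period $v$, the selected index moves by $w(v-u)$ or by $w$. As $n>T$ is prime, the remaining cells of the $n$ scenarios are pairwise disjoint, and hence independent.

The $n$ differences of conditional expectations are therefore projections of $x_u$ onto mutually orthogonal subspaces. By Bessel's inequality, their mean squared norms sum to at most $\mathbb E\|x_u\|_2^2\le1$. This proves (7).

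Step 1 samples the table and scenario from their conditional law given $\mathcal H_u$. So the empirical distribution of the list in step 3 has mean squared distance at most $1/M$ from $\mathbb E[x_u\mid\mathcal H_u]$. The payoff is $2L\sqrt\Delta$-Lipschitz in each fractional action, in the Euclidean norm. Playing these empirical distributions would thus lose at most
$$2LT\sqrt\Delta\,\big(n^{-1/2}+M^{-1/2}\big)\le2.$$

It remains to account for step 4. The inputs to walk $j$ depend only on the arrivals, the lists and walks $1,\dots,j-1$. They are independent of its own coins, so the theorem of [18] applies. Take $\gamma=T^{-2}$.

Each of the $O(\beta)$ halving levels then changes each of the $d+1$ coordinates of total reward and consumption by $O(L\beta)$. This lowers (1) by $O(Ld\beta^2)$. Failures of the walks cost a further $O(L\beta/T)$ in expectation. ∎

## 6 Online Stochastic Matching

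With unit budgets, the additive terms above exceed the total reward. For unweighted bipartite matching in this regime, Vera and Banerjee [1, Section 5.2] asked whether their Bayes Selector has a strong approximation guarantee.

Let $F_t(S)$ be the expected size of a maximum matching between $t$ arrivals and the available resources $S$. Compensations in this problem are zero or one. So the Bayes Selector matches each arrival to an available neighbor $i$ that maximizes $F_{t-1}(S\setminus\{i\})$. Rejection is never strictly better, and we break ties against it.

**Theorem 4.** *For every i.i.d. instance and every horizon, the Bayes Selector obtains at least a fraction $e/(e+1)>0.731$ of the expected maximum matching.*

The proof uses the concavity of expected matroid rank, due in its Poisson form to Dughmi, Roughgarden and Yan [20]. A related tangent inequality appears in [21].

*Proof.* Fix $t$ and $S$, and identify an arrival with its neighborhood $A\subseteq S$. Let $p$ be the law of $A$, and let $\nu$ denote maximum matching size. For a law $\mu$ on neighborhoods, let $f(\mu)$ be the mean of $\nu$ over $t$ independent draws.

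We first check that $f$ is concave. For $t=1$ it is linear. Otherwise, its second derivative in a direction $v$ with $\sum_Av_A=0$ is
$$t(t-1)\,\mathbb E\sum_{A,A'}v_Av_{A'}\big[\nu(G+A+A')-\nu(G+A)-\nu(G+A')+\nu(G)\big],$$
where $G$ consists of $t-2$ draws. The bracket is $-1$ if the two new arrivals are parallel in the transversal matroid contracted by $G$, and zero otherwise. This relation on neighborhoods is symmetric and transitive, so the sum is the negative of a sum of squares.

Let $q(A)$ be the expected increase in $\nu$ when $A$ is added to $t-1$ draws from $p$. Then
$$\mathbb E_p\,q=F_t(S)-F_{t-1}(S),\qquad q(\{i\})=1+F_{t-1}(S\setminus\{i\})-F_{t-1}(S).$$
The expected compensation in this period is therefore $\kappa:=\mathbb E_p\,q-\mathbb E_p\max_{i\in A}q(\{i\})$, where an empty maximum is zero.

Choose a maximum matching of $t$ arrivals uniformly at random. Let $\mu$ be the law of the singleton matched to the first arrival, or of the empty set if that arrival is unmatched. By symmetry $\mu(\{i\})=x_i/t$, where $x_i\le1$ and $\sum_ix_i=F_t(S)$. Hence
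$$f(\mu)=\sum_i\big[1-(1-x_i/t)^t\big]\ge(1-1/e)F_t(S).$$
Also, $\mathbb E_\mu q\le\mathbb E_p\max_{i\in A}q(\{i\})$. The tangent inequality at $p$ now gives
$$f(\mu)\le F_t(S)+t\,(\mathbb E_\mu q-\mathbb E_p\,q)\le F_t(S)-t\kappa.$$

Thus $\kappa\le F_t(S)/(et)$. The arrival has an available neighbor with probability at least $F_t(S)/t$, so $\kappa$ is at most $1/e$ times the expected reward of the period. Summing over periods, the regret is at most $1/e$ times the value of the policy. ∎

## 7 Conclusions

For every arrival distribution, a polylogarithmic number of price revisions closes the gap to the optimal online policy, up to an $\varepsilon$ fraction of the optimal uniform regret and a polylogarithmic term per resource. A simulator suffices to attain this guarantee.

The results have limits. The additive term hides the difference between constant and logarithmic regret, so the specialized bounds of [1–5] remain sharper in those regimes. The running time is far from practical. The error is measured against the worst budget, and the proof relies on stationary arrivals. The main open questions are whether the additive term can be reduced to $O(Ld)$, and whether the guarantee of Theorem 1 can be attained in polynomial time.
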